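\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\mb}[1]{\mathbb{#1}}

\begin{document}

\title{Three commuting CP maps on $M_2(\mb{C})$ with no $e$-dilation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shalit and Solel used subproduct systems to construct three commuting CP maps on a $B(H)$ that have no $*$-endomorphic dilation on a $B(K)$, and no minimal one, however much they are scaled down. We prove their theorem by a short computation with the Pauli matrices, starting from the definition of a dilation. The maps are unital, they act on $M_2(\mb{C})$, which is the smallest possible size, and the argument excludes non-minimal dilations as well. We also show that the theorem does not extend to weak dilations: small multiples of the same maps have a weak dilation but no strong one.
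\end{abstract}

\maketitle

\section*{Introduction}

\subsection{Motivation: Bhat's problem}

A single CP map on $B(H)$ can be dilated to a $*$-endomorphism, and two commuting CP maps can be dilated to two commuting $*$-endomorphisms \cite{Bhat96,Bhat98,S06}. The case of three maps was raised by Bhat in \cite{Bhat98}. The main result of Shalit and Solel's dilation theory is a negative answer, which in its strongest form reads as follows.

\begin{theorem}[{\cite[Theorem 5.16]{SS09}}]\label{thm:SS}
There are a Hilbert space $H$ and a $cp$-semigroup $\Theta$ over $\mb{N}^3$ on $B(H)$ with the following property. For every $\lambda>0$, the semigroup $\lambda\Theta$ has neither an $e$-dilation acting on a $B(K)$, nor a minimal $e$-dilation acting on any von Neumann algebra.
\end{theorem}

Parrott \cite{Parrott} found three commuting contractions with no isometric dilation, but commuting contractions always become dilatable when they are scaled down far enough. Thus Theorem \ref{thm:SS} separates the dilation theory of CP maps from that of contractions. The purpose of this note is to give it an elementary proof. The other results of \cite{SS09} are neither used nor reproved.

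\subsection{Background: from subproduct systems to Pauli matrices}

The proof in \cite{SS09} has four stages. A correspondence is set up between $cp$-semigroups and representations of subproduct systems (Theorems 2.2 and 2.6 there). Dilations are carried across this correspondence (Theorem 5.12). A subproduct system is shown not to embed in any product system (Proposition 5.15). Finally, the shift on its Fock space, of dimension $31$, supplies the CP maps.

Shalit and Skeide \cite{SS11} unitalized the examples of \cite{SS09}. From the one based on Parrott's contractions they obtained three unital maps on $M_6(\mb{C})$ with no minimal dilation, and they asked how small the dimension can be. Vernik \cite{Vernik} adapted the method of \cite{SS09} to maps that commute according to a graph. The result closest to ours is \cite[Corollary 18.9]{SS23}, where Shalit and Skeide remove the minimality hypothesis for three CP maps on $M_{31}(\mb{C})$ and for three unital CP maps on $M_{31}(\mb{C})\oplus\mb{C}$. Their proof attaches a \emph{superproduct system} to each dilation and solves another embedding problem.

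The proof below has no correspondences, tensor products or embedding problem. The only fact about operators that it needs is that $r^*r=0$ implies $r=0$.

Its ingredients have precedents. The maps $V_j$ of Section \ref{sec:V} are $\theta_j$-maps in the terminology of Skeide and Sumesh \cite{SkSu}, who studied semigroups of such maps in connection with dilations. Proposition \ref{prop:V}(3) is a form of Choi's multiplicative domain argument \cite{Choi74}. Playing three pairwise relations against one another is Parrott's idea, and the closing clash of signs resembles Mermin's arguments with Pauli matrices \cite{Mermin}. Restricted to matrices of trace zero, our maps are $3\times3$ nilpotents of the kind studied by Choi and Davidson \cite{CD}. What appears to be new is the example as a triple of CP maps, and the observation that these ingredients suffice.

\subsection{Some preliminaries}

By a \emph{CP map} we mean a normal, completely positive contraction on a von Neumann algebra $\cM\subseteq B(H)$. Three commuting CP maps $\theta_1,\theta_2,\theta_3$ generate the \emph{$cp$-semigroup} $\Theta_n=\theta_1^{n_1}\theta_2^{n_2}\theta_3^{n_3}$, $n\in\mb{N}^3$. As in \cite{SS09}, $\lambda\Theta$ is the semigroup generated by $\lambda\theta_1,\lambda\theta_2,\lambda\theta_3$.

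\begin{definition}
An \emph{$e$-dilation} $(\alpha,K,\cR)$ of $\Theta$ is given by a Hilbert space $K\supseteq H$, a von Neumann algebra $\cR\subseteq B(K)$ which contains the projection $p$ onto $H$ and satisfies $p\cR p=\cM$, and a semigroup $\{\alpha_n\}_{n\in\mb{N}^3}$ of normal $*$-endomorphisms of $\cR$, such that
\begin{equation}\label{eq:dil}
p\alpha_n(b)p=\Theta_n(pbp), \qquad b\in\cR,\ n\in\mb{N}^3 .
\end{equation}
If (\ref{eq:dil}) is required only for $b\in\cM$, we speak of a \emph{weak dilation}.
\end{definition}

In \cite{SS11,SS23}, $e$-dilations are called \emph{strong} dilations. We shall exclude all of them, so the definition of minimality is not needed. We write $\alpha_1,\alpha_2,\alpha_3$ for the generators of $\alpha$; they need not be unital. The unit of $\cR$ is denoted by $1$, while the unit $I$ of $\cM$ is identified with $p$.

\subsection{Overview of the paper}

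Section \ref{sec:V} extracts three identities from (\ref{eq:dil}). Section \ref{sec:main} gives three maps for which these identities are contradictory, and this completes the proof of Theorem \ref{thm:SS}. Section \ref{sec:sharp}, which is not needed for that proof, shows that the result is sharp in two respects.

\section{Commuting maps associated to an $e$-dilation}\label{sec:V}

\begin{proposition}\label{prop:V}
Let $\Theta$ be generated by commuting unital CP maps $\theta_1,\theta_2,\theta_3$ on $\cM$, let $\lambda>0$, and let $(\alpha,K,\cR)$ be an $e$-dilation of $\lambda\Theta$. Define linear maps $V_j:\cR\to\cR$ by
\[
V_j(b)=\lambda^{-1/2}\alpha_j(b)p .
\]
Then, for all $b,c\in\cR$ and all $j,k$:
\begin{enumerate}
\item $V_j(b)^*V_j(c)=\theta_j(pb^*cp)$;
\item $V_jV_k=V_kV_j$;
\item if $u$ and $\theta_j(u)$ are both unitaries of $\cM$, then $V_j(bu)=V_j(b)\theta_j(u)$.
\end{enumerate}
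\end{proposition}

\begin{proof}
Item (1) is the dilation identity $p\alpha_j(b^*c)p=\lambda\theta_j(pb^*cp)$.

By (1), $V_j(b-bp)^*V_j(b-bp)=0$, so $V_j(bp)=V_j(b)$. Hence
\[
V_j(V_k(b))=\lambda^{-1/2}V_j(\alpha_k(b))=\lambda^{-1}\alpha_j(\alpha_k(b))p ,
\]
which is symmetric in $j$ and $k$. This proves (2).

For (3), put $s=\theta_j(u)$ and $r=V_j(u)-V_j(1)s$. By (1),
\[
r^*r=\theta_j(u^*u)-\theta_j(u^*)s-s^*\theta_j(u)+s^*\theta_j(p)s=p-p-p+p=0 .
\]
Therefore $0=\alpha_j(b)r=V_j(bu)-V_j(b)s$.
\end{proof}

\section{A $cp$-semigroup on $M_2(\mb{C})$ with no $e$-dilation}\label{sec:main}

\begin{example}\label{expl:pauli}
Consider the Pauli matrices
\[
x=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
z=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
y=ixz=\begin{pmatrix}0&-i\\i&0\end{pmatrix}.
\]
Put $s_1=x$, $s_2=y$, $s_3=-x$, and define
\[
\theta_j\begin{pmatrix}a_{11}&a_{12}\\a_{21}&a_{22}\end{pmatrix}
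=a_{11}\frac{I+s_j}{2}+a_{22}\frac{I-s_j}{2},\qquad j=1,2,3 .
\]
The matrices $(I\pm s_j)/2$ are complementary projections, so $\theta_j$ is a unital CP map, and $\theta_j(z)=s_j$. Since $s_k$ has zero diagonal, $\theta_j(\theta_k(a))=\frac12\operatorname{Tr}(a)I$ for all $j,k$. In particular, the three maps commute.
\end{example}

The following theorem contains Theorem \ref{thm:SS}.

\begin{theorem}\label{thm:main}
Let $\Theta$ be the $cp$-semigroup on $B(\mb{C}^2)$ generated by the maps of Example \ref{expl:pauli}. For every $\lambda>0$, the semigroup $\lambda\Theta$ has no $e$-dilation.
\end{theorem}

\begin{proof}
Suppose that it has one, and let $V_1,V_2,V_3$ be as in Proposition \ref{prop:V}. These maps commute, and $V_j(bz)=V_j(b)s_j$ for all $b\in\cR$. For $\{j,k,l\}=\{1,2,3\}$ define a linear map $v_j:M_2(\mb{C})\to\cR$ by
\[
v_j(a)=V_j\big(V_kV_l(p)\cdot a\big);
\]
the order of $k$ and $l$ does not matter. Then $v_j(s_k)=V_jV_k\big(V_l(p)z\big)$, which is symmetric in $j$ and $k$. Thus $v_j(s_k)=v_k(s_j)$, that is,
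\begin{equation}\label{eq:three}
v_1(y)=v_2(x),\qquad v_2(x)=-v_3(y),\qquad v_3(x)=-v_1(x).
\end{equation}
The first two equations give $v_3(y)=-v_1(y)$. On the other hand, $y=ixz$ implies $v_j(y)=iv_j(x)s_j$. Since $s_3=-s_1$, the third equation gives
\[
v_3(y)=iv_3(x)s_3=iv_1(x)s_1=v_1(y).
\]
Hence $v_1(y)=0$.

However, the set $\{b\in\cR: b^*b=p\}$ contains $p$, is invariant under right multiplication by $y$, and is invariant under each $V_j$ by Proposition \ref{prop:V}(1). So it contains $v_1(y)$, a contradiction.
\end{proof}

\begin{remark}
Neither normality nor weak closedness was used. The proof therefore also excludes $e$-dilations by arbitrary commuting $*$-endomorphisms of a unital C$^*$-algebra that has $M_2(\mb{C})$ as a corner.
\end{remark}

\section{Sharpness of the theorem. Weak dilations}\label{sec:sharp}

\subsection{The dimension}

CP maps on $B(\mb{C})$ are scalars $t_j\in[0,1]$, and these always have an $e$-dilation. Indeed, choose isometries $S_j$ on spaces $K_j$ and unit vectors $h_j$ with $S_j^*h_j=\sqrt{t_j}\,h_j$ (take the unilateral shift if $t_j<1$, and the identity if $t_j=1$). Let $S_j$ act on the $j$th factor of $K=K_1\otimes K_2\otimes K_3$, put $\alpha_j(b)=S_jbS_j^*$, and identify $H$ with the span of $h_1\otimes h_2\otimes h_3$. Together with Theorem \ref{thm:main}, this shows that the smallest dimension asked for in \cite[Section 3]{SS11} is $2$.

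\subsection{Small $cp$-semigroups have weak dilations}

A weak dilation of a unital semigroup satisfies $\alpha_n(p)\geq p$, and is therefore an $e$-dilation (see \cite{SS11}). So the semigroup $\Theta$ of Theorem \ref{thm:main} has no weak dilation. This changes under scaling.

\begin{proposition}\label{prop:weak}
Let $\Phi$ be a $cp$-semigroup over $\mb{N}^3$ on $B(H)$, where $\dim H=m<\infty$. If
\begin{equation}\label{eq:small}
2m^2\sum_{n\neq0}\|\Phi_n\|^{1/2}\leq1,
\end{equation}
then $\Phi$ has a weak dilation acting on a $B(K)$.
\end{proposition}

\begin{proof}
Let $\Gamma$ be the direct product of three copies of the free monoid on $m^2$ letters. Denote its unit by $e$, and let $d(w)\in\mb{N}^3$ be the triple of lengths of $w\in\Gamma$. On $K=\ell^2(\Gamma)\otimes\ell^2(\Gamma)\otimes H$, let $S_u$ be the isometry that acts by $\delta_w\mapsto\delta_{uw}$ in the first factor. Every $w$ with $d(w)=n+n'$ factors uniquely as $uu'$ with $d(u)=n$ and $d(u')=n'$. Hence the $S_u$ with $d(u)=n$ have orthogonal ranges, and
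\[
\alpha_n(b)=\sum_{d(u)=n}S_ubS_u^*
\]
defines a semigroup of normal $*$-endomorphisms of $B(K)$.

By Choi's theorem \cite{Choi75}, every CP map on $B(H)$ is a sum of at most $m^2$ maps of the form $a\mapsto TaT^*$. For $n\neq0$ there are at least $m^2$ elements $u$ with $d(u)=n$, so we may write
\[
\Phi_n(a)=\sum_{d(u)=n}T_uaT_u^*
\]
with at most $m^2$ nonzero terms. Note that $\|T_u\|\leq\|\Phi_n\|^{1/2}$. Using the polar decomposition, factor $T_u=B_u^*A_u$ with $\|A_u\|^2=\|B_u\|^2=\|T_u\|$. By (\ref{eq:small}), the series $C=\sum_{w\neq e}(A_w^*A_w+B_w^*B_w)$ converges and $C\leq I$. Thus
\[
Wh=\delta_e\otimes\delta_e\otimes(I-C)^{1/2}h
+\sum_{w\neq e}\big(\delta_e\otimes\delta_w\otimes A_wh+\delta_w\otimes\delta_w\otimes B_wh\big)
\]
defines an isometry $W:H\to K$.

Let $u\neq e$. Since $uw\notin\{e,w\}$ for every $w$, the operator $W^*$ annihilates all the terms of $S_uWh$ other than $\delta_u\otimes\delta_u\otimes A_uh$. So $W^*S_uW=B_u^*A_u=T_u$, and
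\[
W^*\alpha_n(WaW^*)W=\Phi_n(a),\qquad a\in B(H),
\]
for $n\neq0$. The case $n=0$ is trivial. Identifying $H$ with $WH$ completes the proof.
\end{proof}

\begin{corollary}\label{cor:weak}
Let $\Theta$ be as in Theorem \ref{thm:main}, and let $0<\lambda\leq 27^{-2}$. Then $\lambda\Theta$ has a weak dilation but no $e$-dilation.
\end{corollary}

\begin{proof}
For $\Phi=\lambda\Theta$, the left side of (\ref{eq:small}) is $8\big((1-\sqrt\lambda)^{-3}-1\big)$. This is at most $1$, because $(1-\sqrt\lambda)^3\geq1-3\sqrt\lambda\geq 8/9$. Now apply Proposition \ref{prop:weak} and Theorem \ref{thm:main}.
\end{proof}

An example of Bhat, analyzed in \cite{SS23}, already shows that a weak dilation need not respect the subproduct system of the semigroup it dilates. Whether a $cp$-semigroup can have a weak dilation without having any strong one is listed as an open problem in \cite{SS23}. Corollary \ref{cor:weak} shows that it can.

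\end{document}
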